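# A Short Proof of the Scaling Laws for Randomly-Directional Beamforming in Millimeter-Wave Multi-User MISO Downlink

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, a short proof is given for the theorem of Lee, Sung and Seo on randomly-directional beamforming (RDB) with $M$ antennas and $K=M^q$ line-of-sight users. The theorem states that the rate vanishes for $q<1/2$ and is asymptotically a fraction $2q-1$ of the rate with perfect channel knowledge for $1/2<q<1$. The upper bound is obtained from a union bound, and the lower bound from Jensen's inequality applied to the user nearest to the beam. Both bounds hold for finite $M$, cover constant and fading gains at once, and differ by at most a constant. The same two steps give the multiple beam laws, including nearly linear sum rate scaling. They also determine the decay of the rate below the transition point, where the originally stated exponent needs a correction.

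## I. Introduction

*Motivation:* In RDB, a base station (BS) points a beam in a random direction and serves the user who receives it best, so that little channel state information (CSI) is needed. Lee, Sung and Seo [1] determined how many users this requires under the uniform random line-of-sight (UR-LoS) channel model. Let $\mathcal R_1$ be the expected RDB rate and $\mathcal R_{\rm CSI}$ the expected rate with perfect CSI. Their main theorem [1, Theorem 2] states that, for $K=M^q$ and complex Gaussian path gains,

$$
\mathcal R_1\to0\quad\text{if }0<q<\tfrac12,
\qquad
\frac{\mathcal R_1}{\mathcal R_{\rm CSI}}\to 2q-1\quad\text{if }\tfrac12<q<1.
\tag{1}
$$

The proof in [1] has three stages. It first bounds the tail of the beam gain on both sides by measuring the high parts of the sidelobes. It then expands the distribution of the maximum gain at the two thresholds $M^{2q-1\pm\epsilon}$ and truncates the rate integral there. Finally, an appendix restores the fading by extreme-value asymptotics from [2]. We replace these stages by two short lemmas that need only elementary calculus.

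*Earlier work:* Random beamforming with several beams was analyzed for rich scattering in [2]. The journal version [3] of [1] reports linear sum rate scaling when $K$ is linear in $M$, and [4] treats multipath channels. Ding, Fan and Poor [5] schedule users in a narrow sector around the beam and approximate the main lobe there. Murin, Ercan and Farsad [6] derive $\log K$ rate growth for a fixed heavy-tailed fading law by extreme-value theory. The mechanism here is related, but the law of the gain changes with $M$.

Several of our tools are borrowed. The envelope of the beam pattern, the comparison with a suboptimal scheduler, and the summation of interference by inverse squares all appear in [1]. Bounding an ergodic rate through the convexity of $\log(1+e^x)$ is standard [7], [8]. That a slowly varying density becomes nearly flat when folded is the idea behind Poincaré's roulette problem [9, Ch. II]. What we add is the application of the last two ideas to the nearest user. Every estimate we use is proved below.

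*Summary of Results:*

1) For all $K\le M$, we prove
$$\log\Big(1+e^{-8}\frac{K^2}{M}\Big)\le \mathcal R_1\le\min\Big\{\frac{\pi K}{\sqrt M},\ 2+\log\Big(1+\frac{K^2}{M}\Big)\Big\}.$$
This gives (1), and sharpens it to $\mathcal R_1=(2q-1)\log M+O(1)$ for $1/2<q<1$.

2) The same lemmas give the rates for multiple beams with single or multiple user selection, with or without fading.

3) Theorems 1, 3, 4 and 5 of [1] place a rate between $\log(1+M^{p-\epsilon})$ and $\log(1+M^{p+\epsilon})$, where $p$ depends on the scheme. We recover all of the lower bounds, and the upper bounds when $p\ge0$. For $p<0$, we show that the rate is $\Theta(M^{p/2})$, so those upper bounds are false for small $\epsilon$. This does not affect (1). The theorem numbers and the correction refer to the arXiv text [1]; we have not compared them with the full text of [3].

*Notations and Organization:* Logarithms are natural, $\iota=\sqrt{-1}$, and $c=e^{-8}$ throughout. We write $\langle t\rangle\in[0,1]$ for the distance from $t$ to the nearest even integer, and $u\lesssim_M v$ for $\limsup_{M\to\infty}u/v\le1$.

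Sections II and III set up the model and the scheme. Section IV proves the main theorem, Section V treats multiple beams, and Section VI concludes.

## II. System Model and Preliminaries

### A. Channel Model

The BS has a uniform linear array of $M$ antennas. Each of the $K$ users has one antenna and unit noise power. In the UR-LoS model, the channel of user $k$ is

$$
\mathbf h_k=\alpha_k\sqrt M\,\mathbf a(\theta_k),\qquad
\mathbf a(\theta)=\frac1{\sqrt M}\big[1,e^{-\iota\pi\theta},\dots,e^{-\iota\pi(M-1)\theta}\big]^T,
$$

where the $\theta_k$ are independent and uniform on $[-1,1]$. The gains are independent of the directions, and either $|\alpha_k|=1$ for all $k$ or the $\alpha_k$ are i.i.d. $\mathcal{CN}(0,1)$. All results below hold for both gain models.

### B. A Logarithmic Moment Bound

If a random variable $V\ge0$ has a density bounded by $B$, then

$$
\mathbb E[\log\min(V,1)]\ge B\int_0^1\log v\,dv=-B. \tag{2}
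$$

Put $\beta_k=\min(|\alpha_k|^2,1)$. For Gaussian gains, $|\alpha_k|^2$ has density $e^{-v}\le1$ and mean one. Hence, in both gain models,

$$
\mathbb E|\alpha_k|\le1,\qquad \mathbb E[\log\beta_k]\ge-1. \tag{3}
$$

## III. Randomly-Directional Beamforming and the Nearest User

The BS draws $\vartheta$ uniformly from $[-1,1]$, independently of the channels. It forms the beams $\mathbf a(\vartheta_b)$ with $\vartheta_b=\vartheta+2(b-1)/S$ for $b=1,\dots,S$. Let $d_{k,b}=\langle\vartheta_b-\theta_k\rangle$ be the distance of user $k$ from beam $b$. For each $b$, the variables $d_{1,b},\dots,d_{K,b}$ are independent and uniform on $[0,1]$, since this is true for every fixed $\vartheta$.

Summing a geometric series gives

$$
|\mathbf h_k^H\mathbf a(\vartheta_b)|^2=|\alpha_k|^2G(d_{k,b}),\qquad
G(t)=\frac{\sin^2(\pi Mt/2)}{M\sin^2(\pi t/2)}\le M.
$$

With one beam and unit transmit power, the two rates in (1) are

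$$
\mathcal R_1=\mathbb E\Big[\log\Big(1+\max_k|\alpha_k|^2G(d_{k,1})\Big)\Big],\qquad
\mathcal R_{\rm CSI}=\mathbb E\Big[\log\Big(1+M\max_k|\alpha_k|^2\Big)\Big].
$$

From $\langle s\rangle\le|\sin(\pi s/2)|\le\frac\pi2\langle s\rangle$ and $\pi^2/4<e$, we have

$$
\frac{\langle Mt\rangle^2}{eMt^2}\le G(t)\le\frac1{Mt^2},\qquad 0<t\le1. \tag{4}
$$

Let $k^*$ be the user nearest to beam 1, and let $D=\min_k d_{k,1}$ be its distance. Since $\Pr\{D>t\}=(1-t)^K$,

$$
D\text{ has the nonincreasing density }K(1-t)^{K-1}\text{ on }[0,1],\qquad \mathbb E[D]=\frac1{K+1}. \tag{5}
$$

The index $k^*$ depends only on the directions. Therefore $\beta_{k^*}$ is independent of the directions and has the law of $\beta_1$.

These formulas suggest the result. At the typical distance $1/K$, the envelope in (4) equals $K^2/M$, which passes through one at $K=\sqrt M$. The nearest user may fall close to a null of $G$, but we show next that this costs only a constant in the expected logarithm.

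## IV. Analysis of the RDB Rate: The Single Beam Case

We state the two lemmas with a power parameter $\rho>0$ so that they can be reused in Section V. Define

$$
U(x)=\min\{\pi x,\ 2+\log(1+x^2)\}.
$$

**Lemma 1.** *Let $Y$ be the maximum of $\rho|\alpha_k|^2G(d_{k,b})$ over a fixed set of $N$ pairs $(k,b)$. Then $\mathbb E[\log(1+Y)]\le U(x)$, where $x=N\sqrt{\rho/M}$.*

*Proof.* By (4), a given term exceeds $y$ only if $d_{k,b}<|\alpha_k|\sqrt{\rho/(My)}$. By (3), this has probability at most $\sqrt{\rho/(My)}$. The union bound gives $\Pr\{Y>y\}\le x/\sqrt y$, so

$$
\mathbb E[\log(1+Y)]=\int_0^\infty\frac{\Pr\{Y>y\}}{1+y}\,dy\le\int_0^\infty\frac{\min(1,x/\sqrt y)}{1+y}\,dy .
$$

The last integral is at most $x\int_0^\infty\frac{dy}{\sqrt y(1+y)}=\pi x$. It is also at most $\int_0^{x^2}\frac{dy}{1+y}+x\int_{x^2}^\infty y^{-3/2}dy=\log(1+x^2)+2$. $\square$

**Lemma 2.** *Let $T$ have a nonincreasing density $f$ on $[0,1]$ with $f(0)\le2M$. Let $\beta\in(0,1]$ be a random variable with $\mathbb E[\log\beta]\ge-1$. Then*

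$$
\mathbb E\big[\log(1+\rho\beta G(T))\big]\ge\log\Big(1+\frac{c\rho}{M(\mathbb E T)^2}\Big).
$$

*Proof.* The map $t\mapsto\langle Mt\rangle$ sends each interval $[j/M,(j+1)/M]$, $0\le j<M$, onto $[0,1]$ with slope $\pm M$. Since $f$ is nonincreasing, the density of $\langle MT\rangle$ is at most

$$
\frac1M\sum_{j=0}^{M-1}f\Big(\frac jM\Big)\le\frac{f(0)}M+\int_0^1f(t)\,dt\le3.
$$

Thus $\mathbb E[\log\langle MT\rangle]\ge-3$ by (2). Put $X=\log(\rho\beta G(T))$. By (4) and the concavity of the logarithm,

$$
\mathbb E[X]\ge\log\frac{\rho}{eM}+\mathbb E[\log\beta]+2\,\mathbb E[\log\langle MT\rangle]-2\log\mathbb E[T]
\ge\log\frac{e^{-8}\rho}{M(\mathbb ET)^2}.
$$

Finally, $s\mapsto\log(1+e^s)$ is increasing and convex, so $\mathbb E[\log(1+e^X)]\ge\log(1+e^{\mathbb E[X]})$ gives the claim. $\square$

The main theorem follows directly.

**Theorem 1.** *For $1\le K\le M$,*

$$
\log\Big(1+\frac{cK^2}M\Big)\le\mathcal R_1\le U\Big(\frac K{\sqrt M}\Big). \tag{6}
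$$

*In particular, let $K=\Theta(M^q)$. If $0<q<\frac12$, then $\mathcal R_1\to0$. If $\frac12<q<1$, then $\mathcal R_1=(2q-1)\log M+O(1)$ and $\mathcal R_1/\mathcal R_{\rm CSI}\to2q-1$.*

*Proof.* The upper bound is Lemma 1 with $N=K$ and $\rho=1$. The best user receives at least as much power as the nearest one, so $\mathcal R_1\ge\mathbb E[\log(1+\beta_{k^*}G(D))]$. Lemma 2, with (3) and (5), gives the lower bound.

For $q<\frac12$, we get $\mathcal R_1\le\pi K/\sqrt M\to0$. For $\frac12<q<1$, both sides of (6) are $(2q-1)\log M+O(1)$.

It remains to estimate $\mathcal R_{\rm CSI}$. For Gaussian gains, the union bound gives $\mathbb E[\max_k|\alpha_k|^2]\le\int_0^\infty\min(1,Ke^{-y})\,dy=1+\log K$. This bound is trivial for unit gains. By (3) and Jensen's inequality,

$$
\log M-1\le\mathcal R_{\rm CSI}\le\log\big(1+M(1+\log K)\big). \tag{7}
$$

Hence $\mathcal R_{\rm CSI}/\log M\to1$. $\square$

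This completes the proof of (1).

## V. Analysis of the RDB Rate: The Multiple Beam Case

We now apply Lemmas 1 and 2 to the two multiple beam schemes of [1], and then compare the resulting scaling laws.

### A. The Single User Selection Case

Here the BS tries all $S$ beams and serves the best user–beam pair with unit power. The rate is

$$
\mathcal R_S=\mathbb E\Big[\log\Big(1+\max_{k,b}|\alpha_k|^2G(d_{k,b})\Big)\Big].
$$

**Theorem 2.** *For $KS\le M$,*

$$
\log\Big(1+\frac{cK^2S^2}M\Big)\le\mathcal R_S\le U\Big(\frac{KS}{\sqrt M}\Big).
$$

*Proof.* The upper bound is Lemma 1 with $N=KS$. For the lower bound, serve the nearest pair, whose distance is $T=\min_{k,b}d_{k,b}$. The $K$ variables $\min_b d_{k,b}$ are independent and uniform on $[0,1/S]$, so $T$ has the law of $D/S$. Its density is nonincreasing and at most $KS$, and its mean is at most $1/(KS)$. The choice of the pair ignores the gains, so Lemma 2 applies. $\square$

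### B. The Multiple User Selection Case

Here all $S$ beams are sent together, each with power $\rho$. Beam $b$ serves the user $\kappa_b$ with the largest signal-to-interference-plus-noise ratio

$$
\mathrm{SINR}_{k,b}=\frac{\rho|\alpha_k|^2G(d_{k,b})}{1+\rho|\alpha_k|^2\sum_{b'\ne b}G(d_{k,b'})}.
$$

The per-user rate is $\mathcal R_{\kappa_b}=\mathbb E[\log(1+\max_k\mathrm{SINR}_{k,b})]$. By symmetry it does not depend on $b$, and the sum rate is $\mathcal R_M=S\,\mathcal R_{\kappa_b}$.

**Theorem 3.** *For $K,S\le M$ and $\rho S^2\le M$,*

$$
\big(1-e^{-K/S}\big)\log\Big(1+\frac{c\rho K^2}{4M}\Big)\le\mathcal R_{\kappa_b}\le U\big(K\sqrt{\rho/M}\big).
$$

*Proof.* Take $b=1$. For the upper bound, drop the interference and apply Lemma 1 with $N=K$.

For the lower bound, fix $w\in[1/M,1/S]$ and consider the event $\{D\le w\}$. The other beams are offset from beam 1 by $\pm2j/S$ modulo 2, with $1\le j\le S/2$. On this event, such a beam is at distance at least $(2j-1)/S$ from user $k^*$. By (4),

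$$
\rho\sum_{b'\ne1}G(d_{k^*,b'})\le\frac{2\rho S^2}M\sum_{j\ge1}\frac1{(2j-1)^2}\le\frac{\pi^2}4<3.
$$

Since $a/(1+3a)\ge\frac14\min(a,1)$ for $a\ge0$, it follows that $\mathrm{SINR}_{k^*,1}\ge\frac\rho4\beta_{k^*}G(D)$ on this event. Its probability is

$$
1-(1-w)^K\ge1-e^{-Kw}\ge\frac{Kw}{1+Kw}. \tag{8}
$$

By (5) and (8), the conditional density of $D$ given $D\le w$ is nonincreasing and at most $K+1/w\le2M$. The conditional mean is at most $\min(\mathbb E[D],w)\le\min(1/K,w)$, and the law of $\beta_{k^*}$ is unchanged. Applying Lemma 2 under this conditioning gives

$$
\mathcal R_{\kappa_b}\ge\big(1-e^{-Kw}\big)\log\Big(1+\frac{c\rho}{4M}\max(K^2,w^{-2})\Big). \tag{9}
$$

Take $w=1/S$. $\square$

### C. Performance Comparison: Both Sides of the Transition Point

Let $\mathcal R$ be the rate in any one of Theorems 1–3, and let $x$ be the argument of $U$ in that theorem. When $x$ is small, the upper bound $\pi x$ has the correct order.

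**Theorem 4.** *Assume the hypotheses of Theorem 1, 2 or 3, and in the last case also $\rho\ge1/M$. If $x\le1$, then*

$$
\frac x2\log\Big(1+\frac c4\Big)\le\mathcal R\le\pi x.
$$

*Proof.* Only the lower bound is new. For $\mathcal R_{\kappa_b}$, take $w=\sqrt{\rho/M}\in[1/M,1/S]$ in (9). Then $Kw=x$, and $1-e^{-x}\ge x/2$. The rate $\mathcal R_1$ is the special case $S=\rho=1$.

For $\mathcal R_S$, condition the distance $T$ in the proof of Theorem 2 on $T\le M^{-1/2}$. This event has probability $1-(1-S/\sqrt M)^K\ge x/2$. The conditional density is nonincreasing and at most $2KS/x=2\sqrt M$, and the conditional mean is at most $M^{-1/2}$. Lemma 2 gives $\mathcal R_S\ge\frac x2\log(1+c)$. $\square$

Now let $K=\Theta(M^q)$ and $S=\Theta(M^\ell)$ with $q,\ell\in(0,1)$. The following table covers the parameter ranges of the five theorems in [1]. In each row, $x^2=\Theta(M^p)$.

| Rate $\mathcal R$ | Condition | $x$ | $p$ | Theorem in [1] |
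|---|---|---|---|---|
| $\mathcal R_1$ | none | $K/\sqrt M$ | $2q-1$ | 1, 2 |
| $\mathcal R_S$ | $q+\ell<1$ | $KS/\sqrt M$ | $2q+2\ell-1$ | 3 |
| $\mathcal R_{\kappa_b}$, $\rho=1/S$ | $\ell<q$ | $K/\sqrt{SM}$ | $2q-\ell-1$ | 4 |
| $\mathcal R_{\kappa_b}$, $\rho=1$ | $\ell<\min(q,\frac12)$ | $K/\sqrt M$ | $2q-1$ | 5 |

**Corollary 1.** *In each row,*

$$
\mathcal R=\begin{cases}p\log M+O(1),&p>0,\\ \Theta(1),&p=0,\\ \Theta(M^{p/2}),&p<0.\end{cases} \tag{10}
$$

*For every $\epsilon>0$, we have $\log(1+M^{p-\epsilon})\lesssim_M\mathcal R$. The bound $\mathcal R\lesssim_M\log(1+M^{p+\epsilon})$ holds for every $\epsilon>0$ if $p\ge0$, and fails if $p<0$ and $0<\epsilon<-p/2$.*

*Proof.* The hypotheses of the relevant theorems hold for large $M$, and $e^{-K/S}\log M\to0$ in the last two rows. Theorems 1–3 give (10) for $p\ge0$, and Theorem 4 gives it for $p<0$.

The remaining claims follow from (10) and from $\log(1+M^r)/M^r\to1$ for $r<0$. In particular, if $p<0$ and $0<\epsilon<-p/2$, then $\mathcal R/\log(1+M^{p+\epsilon})=\Theta(M^{-p/2-\epsilon})\to\infty$. $\square$

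Two consequences recover the multiple beam conclusions of [1]. First, (7) and (10) give $\mathcal R_S/\mathcal R_{\rm CSI}\to2(q+\ell)-1$ for $\frac12<q+\ell<1$. Second, with unit total power and $\ell<2q-1$, the sum rate is $\mathcal R_M=\Theta(M^\ell\log M)$. Its exponent can be taken arbitrarily close to one as $q\uparrow1$.

The discrepancy for $p<0$ arises in the last step of the proof of [1, Theorem 1]. That step discards a term $O(M^{-\epsilon/2}\log M)$ next to $\log(1+M^{2q-1+\epsilon})$, but for $q<\frac12$ and small $\epsilon$ the latter tends to zero faster. Below the transition point, a user with gain of order one appears with probability of order $x$. This event alone contributes more than the typical gain, which has order $x^2$.

The fractional rate order of [1], defined as $\lim\log\mathcal R/\log M$, changes accordingly. For $\mathcal R_1$ with $q<\frac12$, it is $q-\frac12$ rather than $2q-1$. For $\mathcal R_M$ with unit total power and $2q-1<\ell<q$, it is $q+(\ell-1)/2$ rather than $2q-1$. In particular, the sum rate can grow without bound for some $q<\frac12$.

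## VI. Conclusion

We have proved the RDB transition theorem of Lee, Sung and Seo with a union bound and Jensen's inequality for the nearest user. The distance of that user from the beam has a monotone density, so the nulls of the beam pattern cost only a constant in the expected logarithm. The argument needs no separate treatment of fading and extends to both multiple beam schemes. It gives the rate per served user up to an additive constant above the transition point, and up to a constant factor below it. We have not optimized the constants.
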